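# An Approximation Scheme for Process Flexibility Design in General Production Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the process flexibility problem, a firm buys a limited number of plant–product links before capacities and demands are known. Li, Niu, Wei and Xu (2026) identified the sparsest designs for balanced systems with identical plants, in the limit of vanishing loss. For heterogeneous systems, existing guarantees hold only up to constant factors.

We give an efficient polynomial-time approximation scheme for the design problem. It allows any numbers and sizes of plants and products, independent capacities and demands with bounded coefficients of variation, and any budget. The algorithm is deterministic and respects the budget. Its expected sales fall short of the optimum by at most $\epsilon$ times the total expected supply and demand. It also handles a bounded number of margin classes, link costs and common market shocks. The restriction on classes cannot be dropped, and the running time cannot be polynomial in $1/\epsilon$, unless P = NP. For vanishing loss, we also determine the sharp sparsity constant of heterogeneous and unbalanced systems, as the value of an explicit covering linear program.

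## 1. Introduction

A flexibility design specifies which plants can make which products. It is chosen before uncertainty is resolved, and every link is costly. Jordan and Graves (1995) observed that a few well-placed links recover most of the value of full flexibility. The central question since then has been where to place them: *given a system and a budget, which design has the largest expected sales?*

Li et al. (2026) answered this question in one regime. Take $n$ unit-capacity plants and $n$ products with i.i.d. scaled Bernoulli demands that vanish with probability $q$. As $\epsilon\to0$, a loss of $\epsilon n$ requires average degree $(1+o(1))\log(1/\epsilon)/\log(1/q)$, and random regular graphs attain this. They leave unbalanced systems and heterogeneous capacities open.

In applications, plants and products differ in size and risk, and the budget is often two or three links per node. The loss is then not small, and a constant factor in the number of links matters. This paper solves the design problem to any prescribed accuracy in that generality.

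### 1.1 Related Work

**Sufficient sparse designs.** Chou et al. (2011) showed that expanders of degree $O(1/\epsilon)$ are nearly fully flexible. Chen et al. (2015) obtained the optimal order $O(\log(1/\epsilon))$ for symmetric systems, and Chen et al. (2019) extended it to heterogeneous ones. These results compare a design with full flexibility. They do not compare it with the best design of the same cost.

**Optimal designs.** In symmetric systems, the long chain is optimal among designs with all degrees equal to two (Simchi-Levi and Wei, 2012). It need not be optimal among all designs with the same number of links (Désir et al., 2016). Heterogeneous instances are usually treated by heuristics or decomposition (Mak and Shen, 2009; Feng et al., 2017; Fatemi-Anaraki et al., 2026). The closest algorithmic result is that of DeValve et al. (2023), who prove a constant-factor guarantee for greedy heuristics in a general formulation. Chen et al. (2025) study the approximability of the deterministic fixed-charge transportation problem. To our knowledge, no approximation scheme was known for the stochastic design problem.

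**Techniques.** We use several known ideas.

- Nodes on the same side of a transportation problem are substitutes (Shapley, 1962). We combine this with the rearrangement inequality of Lorentz (1953). Ruozzi (2012) compares log-supermodular models with their lifts in a similar spirit.
- Packing programs can be approximated locally (Kuhn et al., 2006).
- Consistent statistics of tree neighborhoods can be realized by finite graphs (Elek, 2010; Bordenave and Caputo, 2015).
- We adapt the greedy high-girth construction of Erdős and Sachs (1963) and the shifting method of Hochbaum and Maass (1985).

### 1.2 Achieving Optimality at Every Budget

Our main result, Theorem 3.1, is an approximation scheme with running time $f(\epsilon)\cdot\mathrm{poly}(\text{input})$. It needs no symmetry, no balance, no large-system limit, and no bound on the ratio between node sizes. As a consequence, for *every* loss target we can meet the target with an average degree arbitrarily close to the minimum (Corollary 3.2).

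The function $f$ is triply exponential. The result therefore determines the approximability of the problem, but it is not a practical algorithm. For small loss, Theorem 4.1 gives a simple explicit design that is optimal to leading order.

### 1.3 Organization of the Paper

Section 2 gives the model and an overview. Section 3 presents the approximation scheme, and Section 4 derives the sharp sparsity constant. Section 5 concludes. Appendix A proves two technical lemmas, and Appendix B proves the corollary and the hardness results.

## 2. Model and Overview of Main Results

There is a set $I$ of plants and a set $J$ of products, with $n$ nodes in total. Node $v$ has a random value $X_v\ge0$, which is its capacity or its demand. Its mean is $\mu_v>0$. The total expected volume is $W=\sum_v\mu_v$.

A link $e=ij$ has a unit margin $w_e\in[0,1]$ and a cost $c_e$. A *design* is a set $G\subseteq I\times J$, and its cost is $c(G)=\sum_{e\in G}c_e$. Given realized values $x$, the firm earns
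$$
z(G,x)=\max\Big\{\sum_{e\in G}w_ey_e:\ y\ge0,\ \ y(v)\le x_v\text{ for all }v\Big\},
$$
where $y(v)$ is the total flow on links at $v$. The same definition applies to bipartite multigraphs. Since margins are at most one, lowering $x_v$ by $t$ lowers $z$ by at most $t$. Define
$$
Z(G)=\mathbb E\,z(G,X),\qquad \mathrm{OPT}(B)=\max\{Z(G):c(G)\le B\}.
$$
The *loss* of $G$ is $L(G)=Z(I\times J)-Z(G)$. Let $B^*(\ell)$ be the least cost of a design with loss at most $\ell$.

**Definition 2.1.** For a positive integer $\kappa$, a *$\kappa$-system* satisfies the following conditions.

1. The nodes fall into at most $\kappa$ classes. The margin $w_{ij}$ and the cost $c_{ij}\in\{1,\dots,\kappa\}$ depend only on the classes of $i$ and $j$.
2. There is a random market state $\omega$ with at most $\kappa$ values, given which the $X_v$ are independent.
3. $\mathbb E X_v^2\le\kappa\mu_v^2$ for every $v$.

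The system is *basic* if all margins and costs equal one and the $X_v$ are independent.

Basic systems are the model of Jordan and Graves with independent, and possibly random, capacities. Classes restrict only margins and costs: within a class, every node may have its own size and distribution. A zero margin models an incompatible pair. For computation, all distributions have finite support and are given explicitly by rational numbers.

### 2.1 Summary of Main Results and Design Implications

We find a design of cost at most $B$ and value at least $\mathrm{OPT}(B)-\epsilon W$. Measuring error as a fraction of volume matches the fractional-loss criterion of Li et al. (2026). For basic systems with comparable supply and demand and at least one link per node, the guarantee is also multiplicative.

Li et al. attribute the success of random regular graphs to two principles, dispersion and regularity. These behave differently in heterogeneous systems.

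*Dispersion is universal.* Rewiring copies of a design to remove short cycles never lowers its expected value (Lemma 3.5). This is what makes the problem tractable. Nearly optimal designs are determined by a bounded table that counts how many nodes have each kind of tree neighborhood.

*Regularity is not universal.* When capacities are deterministic and the loss target is small, almost all links should go to the products least likely to have zero demand, whatever their size (Section 4).

### 2.2 Key Proof Ideas

**Removing scales.** We cut large nodes into pieces whose size is comparable to the volume per unit of budget. Flow between two large nodes is rerouted through an expander, which uses a negligible part of the budget. This leaves boundedly many types of pieces and bounded degrees. The price is that pieces of one node are perfectly correlated.

**An upper bound for any design.** We pass to a lift of large girth and make all pieces independent. By substitutability, this can only help. On a graph of large girth, the expected value is nearly a *linear* function of the numbers of tree neighborhoods. Thus a small integer program bounds every design.

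**A matching construction.** We wire a solution of the integer program greedily, keeping pieces of the same node far apart. A local flow algorithm then cannot detect their correlation. This is impossible for the few nodes that hold a sizable share of the volume. For those, we condition on their values throughout.

## 3. Optimal Designs at Every Budget

**Theorem 3.1.** *There is a deterministic algorithm that, given a $\kappa$-system, an integer budget $B\ge0$ and $\epsilon\in(0,1)$, returns a design $G$ with $c(G)\le B$ and a number $\hat Z$ such that*
$$
\mathrm{OPT}(B)-\epsilon W\ \le\ \hat Z\ \le\ Z(G).
$$
*Its running time is $f(\epsilon,\kappa)$ times a fixed polynomial in the input length, where $f=\exp\exp\exp(\mathrm{poly}(\kappa/\epsilon))$.*

By trying all budgets, one can also maximize expected profit minus link cost to within $\epsilon W$. The next result gives two further forms of the guarantee.

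**Corollary 3.2.** *Fix $\kappa$ and $\epsilon,\delta\in(0,1)$. For basic $\kappa$-systems, the following can be found in deterministic polynomial time.*

*(a) A design with at most $B$ links and $Z(G)\ge(1-\epsilon)\mathrm{OPT}(B)$, provided that $B\ge n$ and that total expected supply and demand are within a factor $\kappa$ of each other.*

*(b) A design with $L(G)\le\epsilon W$ and at most $B^*(\epsilon W)+\lceil\delta n\rceil$ links.*

Two natural strengthenings of Theorem 3.1 are impossible.

**Proposition 3.3.** *Assume P $\ne$ NP. The following hold even for deterministic capacities and demands and unit link costs.*

*(a) The running time in Theorem 3.1 cannot be made polynomial in both $1/\epsilon$ and the input length.*

*(b) If the margins form an arbitrary 0–1 matrix, then for some fixed $\epsilon>0$ no polynomial-time algorithm achieves $\mathrm{OPT}(B)-\epsilon W$.*

The rest of this section proves Theorem 3.1. Scale so that $W=1$, and assume without loss of generality that $1\le B\le\kappa n^2$. Fix $\delta\le1/3$ with $1/\delta$ an integer. In this proof, $O(\cdot)$ hides factors polynomial in $\kappa$. Set
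$$
M_0=\frac{\delta^{-12}}B,\quad M=\frac{\delta^{-15}}B,\quad K=\frac{\delta^{-16}}B,\quad \Delta=\delta^{-16},\quad R=\delta^{-34},\quad A=\Delta^{2R+1}.
$$
In a graph of maximum degree $\Delta$, a ball of radius $2R$ has at most $A$ vertices.

### 3.1 Reduction to Bounded Pieces

**Rounding.** Truncate $X_v/\mu_v$ at $1/\delta$ and round it down to a multiple of $\delta$. In each market state, round the probability of each positive value down to a multiple of $\delta^4$, and move the remaining mass to zero. Call the result $U_v$, and call its list of conditional laws the *shape* of $v$.

We may couple so that $U_v\le X_v/\mu_v$ and the $U_v$ are independent given $\omega$. The three rounding steps lower the mean by at most $\kappa\delta$, $\delta$ and $\delta^{-2}\delta^4\delta^{-1}=\delta$, respectively.

**Splitting.** Delete all nodes with $\mu_v<\delta/B$. A design of cost at most $B$ touches at most $2B$ nodes, so this loses at most $2\delta$.

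Cut each remaining node $v$ into $k_v=\lceil\mu_v/M\rceil$ *pieces*. Let their *size* $s_v$ be $\mu_v/k_v$ rounded down to a multiple of $\delta^2/B$. Since $\mu_v/k_v\ge\delta/B$, we have $(1-\delta)\mu_v/k_v\le s_v\le M$. Every piece of $v$ has the value $s_vU_v\in[0,K]$. Thus
$$
\hat X_v:=k_vs_vU_v\le X_v,\qquad \mathbb E[X_v-\hat X_v]=O(\delta)\mu_v.
$$
There are at most $\tau=\exp(\mathrm{poly}(\kappa/\delta))$ combinations of side, class, shape and size, for an explicit integer $\tau$.

**Separating scales.** Define
$$
\Gamma(\theta)=(\tau+1/\theta+1)^{2A},\qquad \theta_0=1,\qquad \theta_{\ell+1}=\frac{\theta_\ell\,\delta^{18}}{8\,\Gamma(\theta_\ell)\Delta^2A^3}. \tag{1}
$$
For some $0\le\ell<1/\delta$, the nodes with $\mu_v\in(\theta_{\ell+1},\theta_\ell]$ have total mean at most $\delta$. Delete them, and write $\theta=\theta_\ell$, $\theta'=\theta_{\ell+1}$ and $\Gamma=\Gamma(\theta)$. A remaining node is *major* if $\mu_v>\theta$, and *minor* if $\mu_v\le\theta'$. There are fewer than $1/\theta$ major nodes.

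After these steps, the optimum for the remaining nodes with values $\hat X$ is at least $\mathrm{OPT}(B)-O(\delta)$. If no minor node remains, we enumerate all designs on the major nodes and evaluate them exactly under $\hat X$. We return the best one and its value.

From now on, assume that a minor node remains. Then $\delta/B\le\theta'$, and hence
$$
B\ge1/\delta,\qquad k^*:=\max_{v\text{ minor}}k_v\le1+\theta'/M\le2\theta'B/\delta. \tag{2}
$$

A *piece design* $H$ is a bipartite multigraph on the pieces. Let $Z^\circ(H)$ be its expected value when each piece of $v$ has the value $s_vU_v$. Merging the pieces of each node gives a design $G$ with
$$
c(G)\le c(H),\qquad Z(G)\ge Z^\circ(H). \tag{3}
$$
The next lemma, proved in Appendix A, is an approximate converse.

**Lemma 3.4 (Splitting).** *There is a piece design $H$ of cost at most $B$ and maximum degree at most $\Delta$ with $Z^\circ(H)\ge\mathrm{OPT}(B)-O(\delta)$.*

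The *type* of a piece of a minor node is its side, class, shape and size. The type of a piece of a major node is that node itself. Define the *global state*
$$
\Omega=\big(\omega,(U_v)_{v\text{ major}}\big).
$$
On any multigraph whose vertices carry types, the *free law* assigns values as follows. Given $\Omega$, each vertex of major type $v$ has value $s_vU_v$. All other vertices are independent, with the laws prescribed by their types and by $\omega$.

### 3.2 Key Properties: Dispersion and Locality

An *$m$-fold lift* of a multigraph replaces each vertex by $m$ copies, and each edge by a perfect matching between the copies of its ends. Copies inherit sides, classes and types.

**Lemma 3.5 (Dispersion).** *Partition the vertices of a bipartite multigraph $H$ into groups, each contained in one side. Suppose that all vertices in a group share one random value, and that different groups are independent. Let $\tilde H$ be an $m$-fold lift. Give its vertices mutually independent values, each with the law of the vertex it copies. Then*
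$$
\mathbb E\,z(\tilde H)\ge m\,\mathbb E\,z(H).
$$

*Proof.* We first show that, on any bipartite multigraph, $z$ is submodular in the plant values. By duality,
$$
z(x)=\min\{\langle\pi,x\rangle:\ \pi\ge0,\ \pi_i+\pi_j\ge w_{ij}\text{ for all edges }ij\}.
$$
Let $x,x'$ agree on products, and let $\pi,\pi'$ be optimal for them. Let $\sigma$ equal $\pi\wedge\pi'$ on plants and $\pi\vee\pi'$ on products, and put $\sigma'=\pi+\pi'-\sigma$. Both are feasible. The rearrangement inequality at each plant gives
$$
z(x)+z(x')\ge\langle\sigma,x\vee x'\rangle+\langle\sigma',x\wedge x'\rangle\ge z(x\vee x')+z(x\wedge x').
$$
By symmetry, $z$ is also submodular in the product values.

Next, if $g$ is submodular and $\xi_1,\dots,\xi_r$ are i.i.d., then
$$
\mathbb E\,g(\xi_1,\dots,\xi_r)\ge\mathbb E\,g(\xi_1,\dots,\xi_1). \tag{4}
$$
To see this, write the $r$ cyclic shifts of $(\xi_1,\dots,\xi_r)$ as the rows of a matrix. Replacing two rows by their coordinatewise minimum and maximum does not increase the sum of $g$ over the rows. Doing so in the order of bubble sort sorts every column. The rows then become the constant vectors $(\xi_s,\dots,\xi_s)$. Taking expectations proves (4).

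Now give every vertex of $\tilde H$ the realized value of the vertex it copies. Copying an optimal flow shows that $z(\tilde H)\ge m\,z(H)$. Then treat the groups one at a time. Condition on all other values, and replace the common value of the copies of this group by independent ones. By (4), no step lowers the expectation. ∎

In particular, every lift of a design is at least as good as $m$ disjoint copies of it.

The second property says that $z$ is nearly a sum of local terms. A *view* is an isomorphism class of rooted trees of depth at most $R$ and maximum degree at most $\Delta$. Its vertices carry types, and adjacent vertices lie on opposite sides.

In a typed multigraph of maximum degree at most $\Delta$, the view $T_p$ of a vertex $p$ is the tree of non-backtracking walks from $p$ of length at most $R$. Call $p$ *tree-like* if these walks have distinct endpoints. Every vertex is tree-like if the girth exceeds $2R$. Parallel edges count as cycles of length two.

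**Lemma 3.6 (Locality).** *For every typed multigraph $H$ of maximum degree at most $\Delta$ and all values $x_p\in[0,K]$, one can compute numbers $\phi_p(H,x)$ with the following properties.*

*(a) $|\phi_p|\le\Delta K$.*

*(b) $\sum_p\phi_p\le z(H,x)\le\sum_p\phi_p+2K|E(H)|/\sqrt R$.*

*(c) If $p$ is tree-like, then $\phi_p$ equals the number computed at the root of the tree $T_p$ with the same values.*

The proof is in Appendix A. For a view $T$, let $\mathrm{val}(T)$ be the expectation of $\phi$ at its root under the free law.

### 3.3 Upper Bound for Any Design

Deleting an edge at the root of a view leaves two trees, rooted at the two ends of the edge. Truncate both at depth $R-1$, and list the one rooted at the plant first. This pair is the *color* of the edge.

In a multigraph, an edge $ij$ has the same color in $T_i$ and in $T_j$. In both cases, the color consists of the walks of length at most $R-1$ from $i$ and from $j$ that do not start with this edge. There are at most $\Gamma$ views and at most $\Gamma$ colors.

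Let $m(T,\gamma)$ be the number of root edges of $T$ with color $\gamma$, and let $c(T)$ be the total cost of its root edges. Let $\mathcal T_I$ and $\mathcal T_J$ be the sets of views rooted at plants and at products. Consider the following program in nonnegative integers $n_T$:
$$
\begin{aligned}
\Phi=\max\ &\sum_T\mathrm{val}(T)\,n_T\\
\text{s.t. }&\sum_{T\text{ with root type }t}n_T\le\#\{\text{pieces of type }t\}&&\text{for each type }t,\\
&\sum_{T\in\mathcal T_I}m(T,\gamma)\,n_T=\sum_{T\in\mathcal T_J}m(T,\gamma)\,n_T&&\text{for each color }\gamma,\\
&\sum_{T\in\mathcal T_I}c(T)\,n_T\le B.
\end{aligned}\tag{5}
$$

**Proposition 3.7.** $\Phi\ge\mathrm{OPT}(B)-O(\delta)$.

*Proof.* Take $H$ from Lemma 3.4. The numbers of its pieces with each view are feasible for (5).

The multigraph $H$ has a lift of girth greater than $2R$, by the following standard construction. Use the vertex set $V(H)\times\mathbb Z_2^{E(H)}$, and for each edge $e=ij$ join $(i,a)$ to $(j,a+\mathbf 1_e)$. A cycle in this lift projects to a closed non-backtracking walk that uses each edge an even number of times. The edges of that walk contain a cycle of $H$, so the girth at least doubles. Iterating gives an $m$-fold lift $\tilde H$ of the required girth.

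Condition on $\Omega$ and apply Lemma 3.5, with the pieces of each node forming a group. The resulting law on $\tilde H$ is the free law. Every vertex of $\tilde H$ is tree-like and has the same view as the piece it copies. Also, $\tilde H$ has at most $mB$ edges. Lemma 3.6 therefore gives
$$
m\,Z^\circ(H)\le\mathbb E_{\rm free}\,z(\tilde H)\le m\sum_p\mathrm{val}(T_p)+\frac{2KmB}{\sqrt R}\le m(\Phi+2\delta). \qquad∎
$$

### 3.4 A Design That Attains the Bound

**Proposition 3.8.** *From an optimal solution of (5), one can construct in polynomial time a piece design $H'$ with $c(H')\le B$ and $Z^\circ(H')\ge\Phi-\delta$.*

*Proof.* Assign each view $T$ to $n_T$ pieces of its root type, using each piece at most once. Unassigned pieces stay isolated and have $\phi=0$. Write $T_p^*$ for the view assigned to $p$. Give $p$ one half-edge for each root edge of $T^*_p$, with the color of that edge. By (5), each color has equally many half-edges on the two sides. We will pair them within colors, so the cost will be at most $B$.

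*Any such pairing realizes the assigned views.* We prove the following claim by induction on $r\le R$. Fix a piece $p$, and either one half-edge $h$ at $p$ or none. Then the depth-$r$ tree of non-backtracking walks from $p$ that do not start along $h$ equals the depth-$r$ truncation of $T_p^*$ with the branch $h$ removed.

The case $r=0$ is clear. For $r\ge1$, consider the walks that start along a half-edge $h_1$, which is paired with $h_2$ at a piece $p'$. By induction, their continuations form the depth-$(r-1)$ truncation of $T^*_{p'}$ with the branch $h_2$ removed. Since $h_1$ and $h_2$ have the same color, this equals the depth-$(r-1)$ truncation of the branch of $T_p^*$ at $h_1$. The claim follows, and so $T_p=T_p^*$.

*Greedy pairing.* Say that two pieces *clash* if they are equal or belong to the same minor node. Start with no edges. Pair two free half-edges of the same color, at a plant piece $p$ and a product piece $p'$, whenever the following condition holds in the current graph:

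> No piece within distance $2R$ of $p$ clashes with a piece within distance $2R$ of $p'$.

This never creates a cycle of length at most $2R$. Nor does it create a path of length at most $2R$ between clashing pieces. Indeed, such a cycle or path would use the new edge exactly once, and its remaining edges would violate the condition.

Continue until no further pair can be added. Suppose that a plant piece $p$ still has a free half-edge of color $\gamma$. At most $A\cdot k^*\cdot A$ product pieces violate the condition with $p$. All free product half-edges of color $\gamma$ lie at these pieces, so there are at most $\Delta A^2k^*$ of them. Pair all remaining half-edges arbitrarily within colors. This adds at most $\Gamma\Delta A^2k^*$ *leftover* edges and completes $H'$.

*Value.* Call an assigned piece *good* if it is at distance more than $R$ from every endpoint of a leftover edge. A good piece $p$ is tree-like, and its view contains no two pieces of one minor node. The true values on its view therefore follow the free law. Hence $\mathbb E\phi_p=\mathrm{val}(T_p^*)$.

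At most $2\Gamma\Delta A^3k^*$ assigned pieces are not good. For each of them, $|\mathbb E\phi_p-\mathrm{val}(T^*_p)|\le2\Delta K$. By Lemma 3.6(b), (2) and (1),
$$
Z^\circ(H')\ge\Phi-4\Gamma\Delta^2A^3k^*K\ge\Phi-8\Gamma\Delta^2A^3\theta'\delta^{-17}\ge\Phi-\delta. \qquad∎
$$

### 3.5 Proof of Theorem 3.1

The case with no minor node was handled in Section 3.1. Otherwise, solve (5), construct $H'$, merge its pieces to obtain $G$, and return $\hat Z=\Phi-\delta$. By (3) and Propositions 3.7 and 3.8,
$$
\mathrm{OPT}(B)-O(\delta)\le\hat Z\le Z(G),\qquad c(G)\le B.
$$
Choosing $\delta=\epsilon/\mathrm{poly}(\kappa)$ gives the stated guarantee.

It remains to bound the running time. We have $A=\exp(\mathrm{poly}(\kappa/\delta))$. Each step of (1) multiplies $\log(2\tau/\theta_\ell)$ by $O(A)$, and there are at most $1/\delta$ steps. So $1/\theta$ and $\Gamma$ are at most doubly exponential in $\mathrm{poly}(\kappa/\delta)$.

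Each $\mathrm{val}(T)$ is computed exactly by enumerating $\Omega$ and the values on $T$. An integer program with $d$ variables can be solved in time $d^{O(d)}$ times a fixed polynomial in its length (Kannan, 1987). These steps, and the enumeration in Section 3.1, contribute a triply exponential factor. There are at most $n+B$ pieces, so all other steps are polynomial up to such a factor. ∎

## 4. Sharp Sparsity in Heterogeneous Systems

For vanishing loss, the optimum has an explicit form. Fix a basic system with plants $a\in I_0$, products $b\in J_0$ and finitely supported values. Its *$N$-fold version* has a block of $N$ independent copies of each node. Put
$$
m_I=\sum_a\mu_a,\qquad m_J=\sum_b\mu_b,\qquad q_v=\mathbb P(X_v=0),\qquad \lambda_v=\log(1/q_v).
$$
Let $\Lambda$ be the minimum of $\sum_{a,b}u_{ab}$ over $u\ge0$, subject to
$$
\sum_b\lambda_bu_{ab}\ge1\ \ \text{for all }a,\qquad\text{imposed only if }m_I\le m_J\text{ and every }q_b>0, \tag{6}
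$$
$$
\sum_a\lambda_au_{ab}\ge1\ \ \text{for all }b,\qquad\text{imposed only if }m_J\le m_I\text{ and every }q_a>0. \tag{7}
$$

**Theorem 4.1.** *For every $\delta>0$ there is $\epsilon_0>0$ such that, whenever $N^{-2}\le\epsilon\le\epsilon_0$, the $N$-fold system satisfies*
$$
\left|\frac{B^*(\epsilon N)}{N\log(1/\epsilon)}-\Lambda\right|\le\delta .
$$

The range includes both fractional loss (constant $\epsilon$) and constant loss ($\epsilon$ of order $1/N$). One deterministic plant and one scaled Bernoulli product give $\Lambda=1/\log(1/q)$, the constant of Li et al. (2026).

More generally, if capacities are deterministic and $m_I\le m_J$, then $\Lambda=|I_0|/\max_b\lambda_b$. For example, take two unit plants and two products of mean one, with $q_b=1/2$ and $q_b=1/100$. Then $\Lambda=2/\log100$. The lower bound below shows that a design giving all products the same degree needs the constant $4/\log200$, which is about 74% more links.

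In the proof, write $t=\log(1/\epsilon)\le2\log N$ and let $t\to\infty$. Constants may depend on the base system and on $\delta<1/2$. A node is *live* if its value is positive.

### 4.1 Lower Bound for Any Design

We use the isolated-node argument of Li et al. (2026). Consider a design with loss at most $\epsilon N$, and with $e_{ab}$ links between blocks $a$ and $b$.

Suppose that (6) is imposed, and fix $a$. For a plant $i$, let $\ell_i=\sum_{j\sim i}\lambda_j$. Its average over block $a$ is $\bar\ell=\sum_b\lambda_be_{ab}/N$. We claim that $\bar\ell\ge(1-2\delta)t$, and may assume that $\bar\ell\le t$.

By Markov's inequality, at least $\delta N$ plants of the block have $\ell_i\le\bar\ell/(1-\delta)$. Each of them has degree $O(\log N)$. For such a plant, let $E_i$ be the event that it is live and none of its neighbors is. Then $\mathbb P(E_i)=(1-q_a)e^{-\ell_i}$.

Given $E_i$, total demand minus total supply is a sum of independent bounded variables. It has mean at least $-O(\log N)$ and variance $\Theta(N)$. By the Berry–Esseen theorem, it is nonnegative with probability at least $1/3$.

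When demand is at least supply, full flexibility uses all capacity, so the capacity of every plant without live neighbors is lost. Therefore
$$
\epsilon N\ge c\,N\exp\big(-\bar\ell/(1-\delta)\big)
$$
for a constant $c>0$. This proves the claim for large $t$.

The same argument applies to (7). Hence $u_{ab}=e_{ab}/((1-2\delta)tN)$ is feasible, and the design has at least $(1-2\delta)\Lambda tN$ links.

### 4.2 Optimality of Block-Regular Expanders

Let $u$ be optimal, and set $d_{ab}=\lceil(u_{ab}+\delta)t\rceil$. Join blocks $a$ and $b$ by a simple $d_{ab}$-regular bipartite graph with second singular value at most $\alpha\sqrt{d_{ab}}$.

Such graphs exist. For an absolute constant $\alpha$ and any $d\le N^{2/3}/2$, a uniformly random $d$-regular bipartite graph on $N+N$ vertices has this property with probability at least $1-1/N-e^{-N}$ (Zhu, 2023, Theorem 1.1).

The design has at most $\big(\Lambda+2\delta|I_0||J_0|\big)tN$ links for large $t$. By the expander mixing lemma, subsets $S$ and $T$ of blocks $a$ and $b$ satisfy
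$$
\big|e(S,T)-d_{ab}|S||T|/N\big|\le\alpha\sqrt{d_{ab}|S||T|}, \tag{8}
$$
where $e(S,T)$ counts the links between them.

Fix a realization $x$, and write $x(S)=\sum_{v\in S}x_v$. By the max-flow min-cut theorem, the realized loss equals
$$
x(S)+x(T)-\max\{x(I),x(J)\} \tag{9}
$$
for some sets $S$ of live plants and $T$ of live products with no link between them. By (8), the parts $S_a$ and $T_b$ of these sets in any two blocks satisfy $|S_a||T_b|\le\alpha^2N^2/(\delta t)$. So $|S|$ or $|T|$ is $O(N/\sqrt t)$. We treat the case $|S|=O(N/\sqrt t)$; the other is symmetric.

**Excess supply: $m_I>m_J$.** The quantity (9) is at most $O(N/\sqrt t)+x(J)-x(I)$. By Hoeffding's inequality, this bound is negative outside an event of probability $e^{-\Omega(N)}$.

**No excess supply: $m_I\le m_J$.** Call a plant *weak* if it has at most $C\sqrt t$ live neighbors, where $C$ is a constant chosen below. Let $S'$ be the set of plants in $S$ that are not weak. Let $T'$ be the set of live neighbors of $S'$.

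We claim that $x(T')\ge x(S')$. Otherwise $|T'|=O(|S'|)$, because positive values are bounded above and below. Summing (8) over pairs of blocks then gives
$$
e(S',T')=O\big(t|S'|/N+\sqrt t\big)|S'|=O(\sqrt t)\,|S'|,
$$
with a constant independent of $C$. For large $C$, this contradicts $e(S',T')>C\sqrt t\,|S'|$.

Since $T$ and $T'$ are disjoint, (9) is at most $x(S)-x(T')\le x(S\setminus S')$. This is at most a constant times the number of weak plants.

If some $q_b=0$, every plant has at least $\delta t$ live neighbors, and none is weak. Otherwise (6) is imposed. A union bound over the possible sets of live neighbors shows that a plant of block $a$ is weak with probability at most
$$
\exp\Big(-\sum_b\lambda_bd_{ab}+O(\sqrt t\log t)\Big)\le\exp\Big(-t-\delta t\sum_b\lambda_b+O(\sqrt t\log t)\Big)=o(\epsilon).
$$

Combining the cases, the expected loss is at most $o(\epsilon)N+O(N)e^{-\Omega(N)}$. This is at most $\epsilon N$, because $\epsilon N\ge1/N$. Rescaling $\delta$ completes the proof of Theorem 4.1. ∎

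## 5. Conclusion and Future Directions

We have shown that optimal flexibility designs can be approximated to any accuracy in general production systems, at every budget. We have also found the sharp sparsity constant for heterogeneous systems.

Three questions remain. The first is to reduce the dependence on $\epsilon$, possibly to a polynomial for highly replicated systems. The second is to remove the moment condition, which excludes demands that are very rare and very large.

The third concerns the middle-mile matching model of Li et al. (2026), where dispersion can hurt. If stations survive independently with probability $p$, disjoint triangles give $p^2-2p^3/3$ matched pairs per station. Long cycles, which are lifts of a triangle, give $p^2/(1+p)$ in the limit. The triangles are better when $p<1/2$, so a scheme for that model needs a different upper bound.

## Appendix A. Proofs for the Approximation Scheme

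### A.1 Proof of Lemma 3.4

Let $G$ be an optimal design for the remaining nodes under $\hat X$. Its value is at least $\mathrm{OPT}(B)-O(\delta)$. Fix an optimal flow $y$ for each realization.

Call a node *large* if $\mu_v\ge M_0$. Call a link *heavy* if both its ends are large, and *light* otherwise. We route the two kinds of flow separately. Each piece of $v$ will carry at most a $1/k_v$ share of each kind of flow at $v$. Its total load is then at most $y(v)/k_v\le s_vU_v$, as required.

**Light links.** Attach each end of each light link to an independent, uniformly random piece of that node. A light link carries at most $M_0/\delta$.

Let $a_v$ be the light flow at $v$. Given the realization, the load on a piece of $v$ has mean $a_v/k_v$ and variance at most $M_0a_v/(\delta k_v)$. Reduce flows until every such load is at most $a_v/k_v$. Nothing is removed on account of $v$ if $k_v=1$. Otherwise $k_v\le2\mu_v/M$, and the expected amount removed is at most
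$$
\mathbb E\sqrt{k_vM_0a_v/\delta}\le\sqrt{2\delta^2\mu_v\,\mathbb E a_v}\le\sqrt2\,\delta\mu_v.
$$
Summing over $v$, some fixed choice of attachments loses $O(\delta)$ in expectation.

**Heavy links.** We replace all heavy links by one sparse graph, in the manner of Chou et al. (2011). A large node has $k_v\le\mu_v/M_0$. So large nodes have at most $m:=1/M_0=\delta^{12}B$ pieces in total. We may assume that $m\ge1$.

Join each plant piece to each product piece among these independently, with probability $\min\{1,3\delta^{-10}/m\}$. Two sets of size at least $\delta^5m$ on opposite sides have no edge between them with probability at most $e^{-3m}$. There are at most $2^m$ such pairs of sets. The expected number of edges is at most $\frac34\delta^{-10}m$.

By a union bound and Markov's inequality, there is a graph $H_0$ with at most $3\delta^{-10}m\le\delta B$ edges in which every such pair of sets is joined by an edge.

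Fix a realization, a plant class and a product class. All flow between these two classes has the same margin. Give each piece of a large node $v$ a quota equal to $1/k_v$ of the heavy flow at $v$ between these classes. Each quota is at most $K$, and the quotas on the two sides have the same total.

Take a maximal flow in $H_0$ within the quotas. No edge joins two pieces that both have unused quota. So on one side fewer than $\delta^5m$ pieces have unused quota, and the unrouted flow is at most $\delta^5mK=\delta$. Summing over pairs of classes, we lose at most $\kappa^2\delta$.

**Degree and budget.** The piece design now has at most $2B$ edges and cost at most $(1+\kappa\delta)B$. At most $4B/\Delta$ pieces have degree greater than $\Delta$, and each has mean at most $M$. Deleting their edges loses at most $4BM/\Delta=4\delta$.

If the cost still exceeds $B$, fix optimal flows again. Delete edges in increasing order of expected profit per unit cost, until the cost is at most $B$. By (2), the deleted edges cost at most $\kappa\delta B+\kappa\le2\kappa\delta B$. They therefore carry at most a $2\kappa\delta$ fraction of the expected profit, which is at most one. ∎

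### A.2 Proof of Lemma 3.6

Let $E=E(H)$. For $y\in[0,K]^E$, define the concave function
$$
F(y)=\sum_ew_ey_e-\sum_p\big(y(p)-x_p\big)^+.
$$
Removing the excess flow at each vertex gives a feasible flow of profit at least $F(y)$. Also, an optimal flow $y^*$ lies in $[0,K]^E$. Hence $\max F=z(H,x)$.

Run projected supergradient ascent from $y^0=0$ with step $h=K/(2\sqrt R)$. For $e=ij$, put
$$
g_e^t=w_e-\mathbf 1\{y^t(i)>x_i\}-\mathbf 1\{y^t(j)>x_j\},
$$
and let $y_e^{t+1}$ be the projection of $y_e^t+hg^t_e$ onto $[0,K]$. Let $\bar y$ be the average of $y^0,\dots,y^{R-1}$, and define
$$
\phi_p=\tfrac12\sum_{e\ni p}w_e\bar y_e-\big(\bar y(p)-x_p\big)^+.
$$
Then (a) holds, and $\sum_p\phi_p=F(\bar y)\le z(H,x)$.

Since $\|g^t\|^2\le4|E|$, we have
$$
\|y^{t+1}-y^*\|^2\le\|y^t-y^*\|^2-2h\big(F(y^*)-F(y^t)\big)+4h^2|E|.
$$
Summing over $t<R$ and using concavity gives
$$
z(H,x)-F(\bar y)\le\frac{K^2|E|}{2hR}+2h|E|=\frac{2K|E|}{\sqrt R},
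$$
which proves (b).

For (c), let $p$ be tree-like, and say that an edge of $T_p$ has level $\ell$ if its lower end has depth $\ell$. We claim that $y^t$ on an edge of level $\ell$ is the same in $H$ and in $T_p$ whenever $\ell+t\le R$. This is clear for $t=0$. For $t\ge1$, both ends have depth at most $R-1$. All their edges in $H$ therefore appear in $T_p$, at levels at most $\ell+1$, and the claim follows by induction. Taking $\ell=1$ gives (c). ∎

## Appendix B. Consequences and Limits of the Scheme

### B.1 Proof of Corollary 3.2

Scale so that $W=1$.

**(a)** The northwest-corner rule applied to the means gives a flow $g$ on fewer than $n$ links, of value at least $1/(\kappa+1)$. The flow $y_{ij}=g_{ij}\min\{X_i/\mu_i,X_j/\mu_j\}$ is feasible in every realization. By the Paley–Zygmund inequality, $\mathbb P(X_v\ge\mu_v/2)\ge1/(4\kappa)$. Hence
$$
\mathrm{OPT}(B)\ge\frac1{32\kappa^2(\kappa+1)}.
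$$
Apply Theorem 3.1 with accuracy equal to $\epsilon$ times this bound.

**(b)** We first show that if $L(G)\ge\beta>0$, then adding $\lceil\delta n\rceil$ suitable links increases $Z$ by at least $\delta\beta^3/(32\kappa)$.

In each realization, fix a maximum flow in $G$, and let $r_v$ be the unused value at $v$. On each side, the $r_v$ sum to at least the realized loss. Divide $r_v$ equally among $\lceil n\mu_v\rceil$ parts. There are at most $2n$ parts in all.

Truncate each part at $\rho/n$, where $\rho=2\kappa/\beta$. In expectation this removes at most
$$
\sum_v\mathbb E(X_v-\rho\mu_v)^+\le\kappa/\rho=\beta/2.
$$
The truncated totals $Q_I,Q_J$ on the two sides thus satisfy $\mathbb E\min\{Q_I,Q_J\}\ge\beta/2$. Hence $\mathbb E[Q_IQ_J]\ge\beta^2/4$.

Pad each side to $2n$ parts with zeros. Choose $\lceil\delta n\rceil$ disjoint plant–product pairs of parts uniformly at random, and link the corresponding nodes. A pair with truncated values $r,r'$ adds flow $\min\{r,r'\}\ge rr'n/\rho$. The expected gain per pair is at least
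$$
\frac n\rho\cdot\frac{\beta^2/4}{4n^2}=\frac{\beta^3}{32\kappa n}.
$$
So some choice of pairs achieves the stated gain.

Now put $\eta=\delta\epsilon^3/(256\kappa)\le\epsilon/2$ and $Z_{\rm full}=Z(I\times J)$. Take a design with $B^*(\epsilon)$ links and loss at most $\epsilon$. Either its loss is below $\epsilon/2$, or the claim applies with $\beta=\epsilon/2$. In both cases,
$$
\mathrm{OPT}\big(B^*(\epsilon)+\lceil\delta n\rceil\big)\ge Z_{\rm full}-\epsilon+\eta. \tag{10}
$$

Run Theorem 3.1 with accuracy $\eta/2$ for $B=0,\dots,n^2$, obtaining numbers $\hat Z_B$. Note that $Z_{\rm full}-\eta/2\le\hat Z_{n^2}\le Z_{\rm full}$. Return the design for the least $B$ with
$$
\hat Z_B\ge\hat Z_{n^2}-\epsilon+\eta/2.
$$
Its loss is at most $\epsilon$. The test is passed at $B=n^2$. By (10), it is also passed at $B^*(\epsilon)+\lceil\delta n\rceil$ if this is smaller. ∎

### B.2 Proof of Proposition 3.3

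**(a)** We reduce from 3-Partition, which is strongly NP-complete (Garey and Johnson, 1979). An instance consists of $3m$ integers in $(Q/4,Q/2)$ with sum $mQ$.

Take these integers as demands, take $m$ plants of capacity $Q$, and set $B=3m$. All demand can be served exactly when the instance has a partition. Otherwise, by integrality of flows, $\mathrm{OPT}(B)\le mQ-1$. Since $W=2mQ$, accuracy $\epsilon=1/(4mQ)$ decides the instance.

**(b)** We use the gap hardness of bounded three-dimensional matching (Petrank, 1994). There are constants $\gamma>0$ and $D$ such that, given $m$ triples on $3k$ elements with $k\le m\le Dk$, it is NP-hard to distinguish the following cases:

- there are $k$ disjoint triples;
- every family of disjoint triples has fewer than $(1-\gamma)k$ members.

Create a plant of capacity 3 for each triple. Create a product of demand 1 for each element, compatible with the triples that contain it. Add $m-k$ dummy products of demand 3, compatible with every plant. Let $B$ be the number of products. In the first case, $\mathrm{OPT}(B)=3m$.

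Conversely, suppose that a design sells at least $3m-s$, and discard its incompatible links. At most $s$ products have no link, so at most $s$ have more than one. Call a product with exactly one link *single*. At each plant, single demand beyond 3 is lost, so the total of such excess is at most $s$.

It follows that at least $m-k-3s$ plants have a single dummy, and that at most $s$ single elements are attached to those plants. So at least $3k-3s$ single elements are attached to the other plants, of which there are at most $k+3s$. Each has at most three such elements. Hence at least
$$
(3k-3s)-2(k+3s)=k-9s
$$
of them have exactly three, and the corresponding triples are disjoint.

In the second case, therefore, $s>\gamma k/9$. Since $W=6m\le6Dk$, accuracy $\epsilon=\gamma/(54D)$ distinguishes the two cases. ∎
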